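# Statistical Foundations of Ambiguous Volatility with an Application to Dynamic Contracting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision-maker trusts the conditional means of her model. She penalizes every alternative martingale by the relative entropy of the noisy data it would generate. I derive the continuous-time limit of these preferences under stationary Gaussian measurement error, and I determine all the volatility penalties that can result. A convex penalty is such a limit if and only if its derivative is operator monotone. The logarithmic penalty of Hansen (2022) is an extreme member of this class, and $G$-expectations lie outside it. Under a mild regularity condition, a fixed noise process can only produce a power penalty with exponent in $[0,1]$. In a model of repeated moral hazard, the classification gives bounds on the credit limit that hold for every noise spectrum.

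## 1 Introduction

Robust control theory judges an alternative model by how hard it is to distinguish from a benchmark. For uncertainty about drifts, this principle selects a penalty, relative entropy, and suggests how to calibrate it. For uncertainty about volatility it seems to give nothing, since diffusions with different volatilities are mutually singular. Models of ambiguous volatility therefore tend to postulate their penalty, although the choice affects beliefs, prices and contracts.

Hansen (2022) proposed a way to derive it. He restricts discrete-time multiplier preferences to models that preserve conditional means, and he lets the multiplier shrink with the period length. A heuristic limit gives the flow penalty $\frac\theta2(v-1-\log v)$ for multiplying the variance by $v$. That derivation treats every increment as exactly observed. Yet his case for ambiguous volatility rests in part on measurement error, and he suggests adding it in order to calibrate $\theta$. This leaves two questions. Which preferences emerge once measurement error is part of the model? And does statistical reasoning restrict the penalty at all?

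I answer both questions for stationary Gaussian data. There are three results.

1. **The limit** (Theorem 3.1). In every dimension, and for path-dependent payoffs, the preferences converge to a volatility control problem with an explicit penalty. Nature may choose any square-integrable martingale with a density.
2. **The classification** (Theorem 3.2). In one dimension, a convex penalty arises from some stationary Gaussian data if and only if its derivative is operator monotone. Necessity requires no regularity of the data.
3. **Fixed noise** (Theorem 3.4). If a regular noise process stays fixed as sampling becomes frequent, the possible limits are exactly the power penalties with exponent $\alpha\in[0,1]$. Hansen's penalty is $\alpha=0$. Ordinary microstructure noise, however small, replaces it by $\alpha=\frac12$.

For a deterministic volatility path, the entropy is a Gaussian computation. The difficulty is to show that nature gains nothing from other martingales. With noisy data, entropy is not a sum of one-period terms. It also need not stop a martingale from jumping or from concentrating its variance on short intervals. I bound it below by a maximum of Gaussian likelihood ratios and handle large moves with a weak-type martingale inequality.

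### 1.1 Related literature

The preferences below are variational in the sense of Maccheroni, Marinacci and Rustichini (2006). They build on Hansen and Sargent (2001) and on the statistical approach of Anderson, Hansen and Sargent (2003). Peng (2007) and Epstein and Ji (2013) develop the interval model of ambiguous volatility.

The logarithmic penalty goes back to the specific relative entropy of Gantert (1991). Rigorous limits without noise appear in Cohen and Dolinsky (2022), Dolinsky and Zhang (2025) and Benamou et al. (2024). The noiseless case of Theorem 3.1 overlaps with that work.

Several recent papers obtain other costs by changing the microscopic model of the martingale. Backhoff and Zhang (2026) and Dolinsky and Zhang (2026) use trinomial models, and Buet-Golfouse et al. (2026) use Poisson schemes. The preprint arXiv:2612.46621 obtains the Bass martingale, whose cost is $(\sqrt v-1)^2$, from entropy maximization, and it includes a theorem on Brownian motion plus noise. I know it only in part, and I claim no priority for the penalty with $\alpha=\frac12$. It also bounds entropy by choosing the best of finitely many tilts after seeing the path, a device I use below. The contributions here are the limit for general noise and the characterization of all possible penalties.

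Spectral formulas for the entropy between Gaussian models are classical (Dahlhaus, 1996). The information that noisy data carry about volatility is studied by Gloter and Jacod (2001) and Sabel and Schmidt-Hieber (2014). I take the idea of mollifying a value function from Krylov (2000).

### 1.2 Outline

Section 2 sets up the discrete-time preferences. Section 3 states the limit theorem and the classification. Section 4 turns to the contracting model of DeMarzo and Sannikov (2006), and Section 5 concludes. All proofs are in the appendices.

## 2 Discrete-time preferences

Divide $[0,1]$ into $n$ periods. Under the benchmark $P$, the shocks $(z_i)_{i\in\mathbb Z}$ are independent standard normal vectors in $\mathbb R^d$. Put
$$X^n_t=n^{-1/2}\sum_{1\le i\le nt}z_i,\qquad \mathcal F_i=\sigma(z_1,\dots,z_i).$$
Let $\mathcal M_n$ be the set of $\mathcal F_n$-measurable $M\ge0$ such that
$$E[M]=1,\qquad E[M|z_i|^2]<\infty,\qquad E[Mz_i\mid\mathcal F_{i-1}]=0\quad(1\le i\le n).$$
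Write $E_M[\,\cdot\,]=E[M\,\cdot\,]$. The last condition is Hansen's moment restriction. It makes $X^n$ a martingale under every $M\in\mathcal M_n$.

A **payoff** is a bounded function $U$ of the path that is continuous on $L^2(\lambda;\mathbb R^d)$ for some finite measure $\lambda$ on $[0,1]$. Any bounded continuous function of the path at finitely many dates is a payoff. So is $\int_0^1u(t,S_t)\,dt+\phi(S_1)$, where $u$ and $\phi$ are bounded and continuous, and $dS=\mu(S)\,dt+\sigma\,dX$ with $\mu$ Lipschitz and $\sigma$ constant.

### 2.1 Entropy of the data

The **data** are a sequence $y^n=(y_i^n)_{i\in\mathbb Z}$ of random vectors such that $(z_i,y^n_i)_{i\in\mathbb Z}$ is centered, stationary and Gaussian under $P$. The record extends beyond the horizon, so there are no end effects. A distortion $M$ changes the law of the shocks but not the law of the data given the shocks. The relative entropy of the data is therefore
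$$H_n(M)=E[\bar M\log\bar M],\qquad \bar M=E[M\mid y^n].$$
Given a multiplier $\theta_n>0$, define utility by
$$V_n(U)=\inf_{M\in\mathcal M_n}\big\{E_M[U(X^n)]+\theta_nH_n(M)\big\}.\tag{1}$$
With $y^n=z$ and $\theta_n=\theta/n$, this is Hansen's criterion without discounting.

Let $\hat z_i=E[z_i\mid y^n]$ and $\kappa_n(j)=E[\hat z_j\hat z_0^\top]$. The covariance operator $K=(\kappa_n(i-j))_{i,j}$ satisfies $0\preceq K\preceq I$. Its Fourier symbol $k_n(\omega)$ is thus a Hermitian matrix with $0\preceq k_n\preceq I$. When $d=1$, $k_n(\omega)$ is the share of shock variance at frequency $\omega$ that the data reveal. Write $\operatorname{av}$ for the average over $\omega\in[-\pi,\pi]$, and put
$$a_n=n\sum_j|\kappa_n(j)|^2=n\operatorname{av}(\operatorname{tr}k_n^2).$$

**Assumption 2.1.**

(a) $a_n\to\infty$.

(b) For every $\delta>0$, $\;n\sum_{|j|>\delta n}|\kappa_n(j)|^2=o(a_n)$.

For $d=1$, the number $a_n/2$ is the Fisher information about the variance per unit of time. Part (a) says that this information grows. At the benchmark, the cross-derivative of entropy in the variances at dates $i$ and $j$ is $\kappa_n(i-j)^2/2$. Part (b) therefore says that distant dates do not interact. It follows from (a) whenever $k_n$ has uniformly bounded variation, for instance when $k_n$ is monotone in $|\omega|$ (see Section A.2).

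### 2.2 Example: microstructure noise

Let $d=1$. Suppose the level of $X^n$ is recorded with an independent stationary Gaussian error $u_i$. Let $f$ be its spectral density, normalized by $\operatorname{av}f=E[u_i^2]$. The observed increments are $y_i^n=n^{-1/2}z_i+u_i-u_{i-1}$, and
$$k_n=\frac1{1+ng},\qquad g(\omega)=4\sin^2(\omega/2)f(\omega).\tag{2}$$

## 3 Continuous-time limit

For a positive definite matrix $v$, define
$$\xi_n(v)=\frac{n\theta_n}{2}\operatorname{av}\Big[\operatorname{tr}\big(k_n(v-I)\big)-\log\det\big(I+k_n(v-I)\big)\Big].\tag{3}$$
For a penalty $\xi\ge0$, define
$$V_\xi(U)=\inf_{(v_t)}E\Big[U(X)+\int_0^1\xi(v_t)\,dt\Big],\qquad X_t=\int_0^tv_s^{1/2}\,dZ_s.\tag{4}$$
Here $Z$ is a Brownian motion on any filtered space. The control $v_t$ is progressively measurable and positive definite, with $E\int_0^1\operatorname{tr}v_t\,dt<\infty$.

**Theorem 3.1.** *Let Assumption 2.1 hold, and let the eigenvalues of $n\theta_n\operatorname{av}(k_n^2)$ stay bounded away from zero and infinity. Then every subsequence of $(\xi_n)$ has a further subsequence that converges pointwise. Along any sequence on which $\xi_n\to\xi$,*
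$$V_n(U)\to V_\xi(U)\qquad\text{for every payoff }U.$$

The multiplier thus scales like $1/a_n$, the inverse of the information about volatility. Hansen's scaling by the period length is the case $a_n=n$. With noise, (1) is an ex ante criterion whose penalty does not separate across periods. Its limit is a standard control problem with a time-separable penalty.

### 3.1 Which penalties arise

For the rest of the main text, $d=1$. Define
$$\xi^{(k)}(v)=\frac{k(v-1)-\log(1+k(v-1))}{2k^2}\quad(0<k\le1),\qquad \xi^{(0)}(v)=\frac{(v-1)^2}{4}.$$
Then $\xi_n=\int\xi^{(k)}\rho_n(dk)$, where the measure $\rho_n$ on $[0,1]$ is
$$\rho_n(A)=n\theta_n\operatorname{av}\big(k_n^2\,1_{\{k_n\in A\}}\big).$$

Call $\xi:(0,\infty)\to[0,\infty]$ **admissible** if it is convex and lower semicontinuous, $\xi(1)=0$, $\xi(v)\to\infty$ as $v\to\infty$, and $\xi$ is finite at some $v\neq1$. The last two conditions exclude costless unlimited variance and expected utility.

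A function $\phi$ on $(0,\infty)$ is **operator monotone** if $0\prec A\preceq B$ implies $\phi(A)\preceq\phi(B)$ for symmetric matrices of every size.

**Theorem 3.2.** *For an admissible $\xi$, the following are equivalent.*

(i) *There are stationary Gaussian data and multipliers $\theta_n\to0$ such that $V_n(U)\to V_\xi(U)$ for every payoff $U$.*

(ii) *The penalty $\xi$ is finite and differentiable, and $\xi'$ is operator monotone.*

(iii) *For some nonzero finite measure $\rho$ on $[0,1]$,*
$$\xi(v)=\int_{[0,1]}\xi^{(k)}(v)\,\rho(dk).\tag{5}$$

*In that case the functional $V_\xi$ determines $\rho$, and the data in (i) can be taken to be the shocks plus independent Gaussian noise.*

Statement (i) does not impose Assumption 2.1.

**Corollary 3.3.** *Under the hypotheses of Theorem 3.1, $V_n(U)$ converges for every payoff if and only if $\rho_n$ converges weakly. The limit is given by (4) and (5) with $\rho=\lim\rho_n$.*

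Put $\theta=\rho([0,1])=2\xi''(1)$. This number measures confidence in the benchmark, while $\rho/\theta$ describes the quality of the evidence. Hansen's penalty has $\rho=\theta\delta_1$: all evidence comes from frequencies that are observed without error. The quadratic penalty has $\rho=\theta\delta_0$: all evidence comes from very many frequencies, each nearly hidden by noise.

These two cases bracket all the others. Since
$$\xi'(v)=\frac12\int\frac{v-1}{1+k(v-1)}\,\rho(dk),\tag{6}$$
we have
$$\frac\theta2(v-1-\log v)\le\xi(v)\le\frac\theta4(v-1)^2\qquad(v\ge1).\tag{7}$$
Both inequalities reverse for $v\le1$. For a given $\theta$, Hansen's penalty makes high volatility as cheap as any stationary Gaussian data can.

### 3.2 Fixed measurement error

Define the power penalties by $\xi_\alpha''(v)=\frac\theta2v^{\alpha-2}$ and $\xi_\alpha(1)=\xi_\alpha'(1)=0$. Their derivatives are operator monotone exactly when $0\le\alpha\le2$ (Bhatia, 1997, Chapter V). Only half of this range survives when the noise does not depend on $n$.

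**Theorem 3.4.** *Take the data (2) with a fixed $f$. Put $\theta_n=\theta/a_n$ and $\Psi(x)=\operatorname{av}[(x+g)^{-2}]$.*

(i) *Under Assumption 2.1, $V_n(U)$ converges for every payoff if and only if $\Psi$ is regularly varying at zero. Its index is then $\alpha-2$ for some $\alpha\in[0,1]$, and the limit is $V_{\xi_\alpha}$.*

(ii) *Every $\alpha\in[0,1]$ occurs. In particular, let $0<\alpha<1$ and $f(\omega)=|\omega|^{1/\alpha-2}f_0(\omega)$, with $f_0$ continuous and positive on $[-\pi,\pi]$. Then Assumption 2.1 holds, $a_n$ has order $n^{1-\alpha}$, and the limit is $V_{\xi_\alpha}$.*

| $\alpha$ | Example of noise | $a_n$ | Penalty |
|---|---|---|---|
| $0$ | none | $n$ | $\frac\theta2(v-1-\log v)$ |
| $\frac12$ | $f$ continuous and positive | $\sim\sqrt{n/(16f(0))}$ | $\theta(\sqrt v-1)^2$ |
| $1$ | long memory at the edge of stationarity | $\sim\pi^{-1}\log^2n$ | $\frac\theta2(v\log v-v+1)$ |

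The last row is the reciprocal specific entropy of Backhoff and Zhang (2026). Three costs from the martingale literature are therefore limits of the same relative entropy under different measurement errors.

The size of the noise affects only the scaling of the multiplier. The shape of the penalty depends on its memory. If microstructure noise is the reason that volatility is ambiguous, the matching penalty is quadratic in volatility, and the multiplier shrinks like the square root of the period length.

### 3.3 Comparison with $G$-expectations

A $G$-expectation is the case of (4) in which $\xi$ vanishes on a bounded nondegenerate interval containing $1$ and is infinite elsewhere. This penalty is admissible and violates Theorem 3.2(ii). So no stationary Gaussian data and no vanishing multipliers produce it. More generally, (6) excludes every penalty with a flat piece, a kink or a hard bound on volatility. The conclusion concerns multiplier preferences. An interval can still be imposed directly, for example by capping $\xi(v_t)$ at each date.

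**Remark 3.5.** The limit theorem assumes a finite horizon, a constant benchmark volatility and a known noise law. It does not cover payoffs that depend on first-passage times, on running maxima, or on stochastic integrals with state-dependent integrands. Such payoffs can distinguish a jump from a very fast diffusion, and I make no claim about their limits.

## 4 Application: security design under repeated moral hazard

This section uses Hansen's notation. As he does, I take the flow penalty as a primitive of the discounted continuous-time problem.

Cash flows have drift $\mu$ and benchmark volatility $\sigma$. The principal discounts at rate $r>0$ and the agent at rate $\gamma>r$. Liquidation yields $L<\mu/r$. Incentives require the agent's promised value $W$ to have sensitivity at least $\lambda$ to cash flows. Suppose that high effort is optimal and that realized variance is not contractible. Hansen's verification argument, which allows a general penalty, then identifies the principal's value with a concave $C^2$ solution of
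$$rF=\mu+\gamma WF'+\inf_{v>0}\Big\{\xi(v)+\tfrac12\lambda^2\sigma^2vF''\Big\}\quad\text{on }[0,\overline W],\tag{8}$$
$$F(0)=L,\qquad F'(\overline W)=-1,\qquad F''(\overline W)=0.\tag{9}$$
Above $\overline W$, the function $F$ continues with slope $-1$. The credit limit that implements the contract is $\overline W/\lambda$.

**Proposition 4.1.** *For every penalty of the form (5), the problem (8)–(9) has exactly one concave solution $(F,\overline W)$. The worst-case variance ratio exceeds one on $[0,\overline W)$ and equals one at $\overline W$. If two such penalties satisfy $\xi_1\le\xi_2$ on $[1,\infty)$, then $F_1\le F_2$ and $\overline W_1\ge\overline W_2$. In particular, for a given $\theta$,*
$$\overline W_{\text{no ambiguity}}\le\overline W_{\text{quadratic}}\le\overline W_\xi\le\overline W_{\text{Hansen}}.$$
*Within the power family, $\overline W$ is nonincreasing in $\alpha$.*

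Hansen's conclusion that ambiguity enlarges the credit line therefore extends, as a weak inequality, to every noise spectrum. For a given $\theta$, his specification gives the largest possible effect. The two bounds are attained within the class, so they cannot be improved without information about the noise.

## 5 Conclusion

Measuring entropy on noisy data gives ambiguous volatility a rigorous continuous-time limit, and it restricts the form of the penalty. Stationary Gaussian data produce exactly the penalties whose derivative is operator monotone. A fixed regular noise process produces a one-parameter family. Natural next steps are non-Gaussian measurement error, state-dependent benchmark volatility, and an intrinsic description of the possible penalties when several shocks are measured with correlated errors.

## Appendix A: Proofs for Section 3

Constants $C$ do not depend on $n$. The Hilbert–Schmidt norm is $\|\cdot\|_2$.

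### A.1 Likelihood ratios and two inequalities

Let $\mathbb H=\ell^2(\mathbb Z;\mathbb R^d)$, and let $\iota_i:\mathbb R^d\to\mathbb H$ insert a vector at date $i$. Write $T_{ii}=\iota_i^*T\iota_i$. For $B\subset\mathbb R$, let $\Pi_B$ project onto the dates with $i/n\in B$. From now on $z\in\mathbb H$ denotes $(z_1,\dots,z_n)$ padded with zeros, and $x_i=z_i/\sqrt n$. Orthogonality of martingale differences gives
$$E_M\langle z,Tz\rangle=n\sum_{i=1}^nE_M[x_i^\top T_{ii}x_i].\tag{A1}$$

A **profile** is a function $\mathbf v$ on $\mathbb R$ that takes values in a compact set of positive definite matrices and equals $I$ outside a bounded interval. Let $D$ be block diagonal with blocks $\mathbf v(i/n)-I$, and put
$$G=D(I+KD)^{-1},\qquad b=KGK=K-K^{1/2}(I+K^{1/2}DK^{1/2})^{-1}K^{1/2}.$$
The same formulas define $G_v$ and $b_v$ when $D=D_v$ has the constant block $v-I$ at all dates.

The operator $I+K^{1/2}DK^{1/2}=I-K+K^{1/2}(I+D)K^{1/2}$ is uniformly positive. Hence all the inverses above are bounded uniformly in $n$. The operator $G$ is symmetric and is supported on the dates where $D\ne0$. The operator $b$ is increasing in $D$. For two choices of $D$,
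$$G-\tilde G=(I+DK)^{-1}(D-\tilde D)(I+K\tilde D)^{-1}.\tag{A2}$$

Let $M^{\mathbf v}$ be the density that makes the shocks independent $N(0,\mathbf v(i/n))$. Given the data, the shocks are normal under $P$ with mean $\hat z$ and covariance $I-K$. A finite-dimensional Gaussian integral gives
$$\ell_{\mathbf v}:=\log E[M^{\mathbf v}\mid y^n]=\tfrac12\langle\hat z,G\hat z\rangle-\tfrac12\log\det(I+KD).$$
Under $M^{\mathbf v}$, the vector $\hat z$ has covariance $K+KDK$. So $\ell_{\mathbf v}$ has variance $\frac12\operatorname{tr}((KD)^2)$ and mean
$$h_n(\mathbf v)=\tfrac12\big[\operatorname{tr}(KD)-\log\det(I+KD)\big]\ge0.$$
The gradient of $h_n$ with respect to $\mathbf v(i/n)$ is $\frac12b_{ii}$.

Under $P$, the mean of $\ell_{\mathbf v}$ is $h_n(\mathbf v)-\frac12\operatorname{tr}(Db)$, and $\hat z-Kz$ is independent of $\mathcal F_n$. Therefore
$$E[\ell_{\mathbf v}\mid\mathcal F_n]=\tfrac12\langle z,bz\rangle-\tfrac12\sum_{i=1}^n\operatorname{tr}b_{ii}-\tfrac12\operatorname{tr}(Db)+h_n(\mathbf v).\tag{A3}$$

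Let $\mathcal P$ be a finite set of profiles and $\ell=\max_{\mathcal P}\ell_{\mathbf v}$. Then $E[e^\ell]\le|\mathcal P|$. The entropy inequality $H_n(M)\ge E_M[\ell]-\log E[e^\ell]$ and conditional Jensen give
$$H_n(M)\ge E_M\Big[\max_{\mathbf v\in\mathcal P}E[\ell_{\mathbf v}\mid\mathcal F_n]\Big]-\log|\mathcal P|.\tag{A4}$$

Let $K_{[N]}$ be the restriction of $K$ to $N$ consecutive dates. A positive semidefinite matrix with $q$ diagonal blocks is at most $q$ times its block-diagonal part. Thus $\|K_{[qn]}\|_2^2\le q^3\|K_{[n]}\|_2^2$, and
$$\|K_{[n]}\|_2^2\le n\sum_{|j|<n}|\kappa_n(j)|^2\le\|K_{[2n]}\|_2^2\le8\|K_{[n]}\|_2^2.\tag{A5}$$

**Lemma A.1.** *Suppose the eigenvalues of $n\theta_n\sum_{|j|<n}\kappa_n(j)^\top\kappa_n(j)$ are bounded away from zero and infinity. Then $E_M|X_1^n|^2\le C(1+\theta_nH_n(M))$ for all $M\in\mathcal M_n$.*

*Proof.* Use (A4) with the single profile equal to $2I$ on $B=(-1,2]$ and to $I$ elsewhere. Then $\frac12\Pi_B\preceq G\preceq\Pi_B$. Hence $b_{ii}\succeq\frac12\sum_{|j|<n}\kappa_n(j)^\top\kappa_n(j)$ for $1\le i\le n$. The terms subtracted in (A3) total at most $\|K_{[3n]}\|_2^2\le C/\theta_n$. Now apply (A1). ∎

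**Lemma A.2.** *Divide finitely many square-integrable martingale differences $x_i\in\mathbb R^d$ into blocks $B$ of consecutive dates, with sums $Y_B$. For $i\in B$, let the linear map $\Phi_i:\mathbb R^d\to\mathbb H$ and the matrix $A_B$ be known at the start of $B$, with $\Phi_i^*\Phi_i\preceq A_B\preceq a^2I$. Put $N=\sum_i\Phi_ix_i$. Then for $\beta\in(0,1]$ and $\eta,\Lambda>0$,*
$$E\min(|N|^2,\Lambda)\le(1+\beta)\sum_BE\big[Y_B^\top A_BY_B1_{\{|Y_B|\le\eta\}}\big]+\frac{16a\sqrt\Lambda}{\beta\eta}\sum_BE|Y_B|^2.$$

*Proof.* Split $Y_B$ into $Y_B^1=Y_B1_{\{|Y_B|\le\eta\}}$ and $Y_B^2=Y_B-Y_B^1$. For $i\in B$ and $e=1,2$, let
$$x_i^e=E[Y_B^e\mid\mathcal F_i]-E[Y_B^e\mid\mathcal F_{i-1}],\qquad N^e=\sum_i\Phi_ix_i^e.$$
Then $N=N^1+N^2$. Orthogonality gives $E|N^1|^2\le\sum_BE[(Y_B^1)^\top A_BY_B^1]$.

Burkholder's (1991) weak-type inequality states the following. Let two Hilbert-space-valued martingales start at zero and end at $f$ and $g$. If each increment of the second is at most as long as the corresponding increment of the first, then $P(|g|\ge r)\le2E|f|/r$.

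Apply it with $g=N^2$ and $f=a\sum_ix_i^2$. Since $E|f|\le2a\sum_BE|Y_B|^2/\eta$, we obtain
$$E\min(|N^2|^2,\Lambda)=\int_0^{\sqrt\Lambda}2r\,P(|N^2|>r)\,dr\le\frac{8a\sqrt\Lambda}{\eta}\sum_BE|Y_B|^2.$$
Finally, $\min(|N|^2,\Lambda)\le(1+\beta)|N^1|^2+(1+\beta^{-1})\min(|N^2|^2,\Lambda)$. ∎

### A.2 Localization

Assume the hypotheses of Theorem 3.1. Then $\theta_n$ has order $1/a_n$, so $\theta_n\to0$, and Lemma A.1 applies for large $n$.

Put $g_v(k)=(I+k(v-I))^{-1}k$. On $\{0\preceq k\preceq I\}$ this matrix is positive semidefinite and Lipschitz in $k$, with $g_v(0)=0$. Differentiating (3) gives
$$\nabla\xi_n(v)=\tfrac{n\theta_n}{2}\operatorname{av}[k_n-g_v(k_n)]=\tfrac{n\theta_n}2(b_v)_{ii}.\tag{A6}$$
The Hessian in direction $w$ is $\frac{n\theta_n}2\operatorname{av}\operatorname{tr}[(g_v(k_n)w)^2]$. It is nonnegative and locally bounded, uniformly in $n$. Also $\xi_n(I)=0$ and $\nabla\xi_n(I)=0$. This proves the compactness assertion of Theorem 3.1.

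Now let $\xi_n\to\xi$. Then $\xi$ is convex, nonnegative and $C^1$, and $\nabla\xi_n\to\nabla\xi$. By (A6), $\nabla\xi$ is increasing in the matrix order. Since $\nabla\xi_n(2I)\succeq\frac{n\theta_n}4\operatorname{av}(k_n^2)$, convexity gives a constant $c_0>0$ with
$$\xi(v)\ge c_0\operatorname{tr}v-C.\tag{A7}$$
Define $c(v)=\operatorname{tr}(v\nabla\xi(v))-\xi(v)$.

For a symbol $\phi$ with Fourier coefficients $\hat\phi(j)$, Parseval's identity shows that
$$\mathcal T_n(\phi):=\sum_j\min(1,j^2/n^2)|\hat\phi(j)|^2\asymp\int_0^1\operatorname{av}|\phi(\cdot+s/n)-\phi|^2\,ds,\tag{A8}$$
with absolute constants. Assumption 2.1(b) is equivalent to $n\mathcal T_n(k_n)=o(a_n)$. By (A8), the same estimate holds for $g_v(k_n)$. Formula (A8) also shows that $n\mathcal T_n(k_n)$ is bounded when $k_n$ has uniformly bounded variation, as claimed in Section 2.1.

**Lemma A.3.** *Let $\mathbf v$ be a profile that equals a constant $v_B$ on each cell $B$ of a finite partition of $\mathbb R$ into intervals.*

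(a) *$\theta_nh_n(\mathbf v)\to\int\xi(\mathbf v(t))\,dt$.*

(b) *Let $M_n\in\mathcal M_n$. Suppose that $\mu_n=\sum_iE_{M_n}|x_i|^2\,\delta_{i/n}$ converges weakly to a finite measure with no atom at an endpoint of a cell. Put $q_B(v)=\frac{\theta_n}2\langle\Pi_Bz,b_v\Pi_Bz\rangle$. Then, up to an error whose mean absolute value under $M_n$ tends to zero,*
$$\theta_nE[\ell_{\mathbf v}\mid\mathcal F_n]=\sum_Bq_B(v_B)-\int_0^1c(\mathbf v)\,dt-\int_{\mathbb R\setminus[0,1]}\big[c(\mathbf v)-\operatorname{tr}\nabla\xi(\mathbf v)\big]dt.$$

*Proof.* The operator $L_v=(I+KD_v)^{-1}K$ has symbol $g_v(k_n)$, and $G_vK=D_vL_v$. The columns $K\iota_i$, $L_v\iota_i$ and $GK\iota_i$ have norm at most $C(n\theta_n)^{-1/2}$.

Fix $\delta>0$. Let $i/n\in B$ be at distance at least $\delta$ from the endpoints of $B$, and put $v=v_B$. By the estimates following (A8), both $(I-\Pi_B)K\iota_i$ and $(I-\Pi_B)L_v\iota_i$ are $o((n\theta_n)^{-1/2})$, uniformly in such $i$. By (A2),
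$$(G-G_v)K\iota_i=(I+DK)^{-1}(D-D_v)(I-\Pi_B)L_v\iota_i.$$
Define $T_1=\sum_B\Pi_BK\Pi_B$ and $T_2=\sum_B\Pi_BG_{v_B}K\Pi_B$. We obtain, uniformly in such $i$,
$$\sqrt{n\theta_n}\,\big(\|(K-T_1)\iota_i\|+\|(GK-T_2)\iota_i\|\big)\to0.\tag{A9}$$
The left side is bounded for all $i$.

It follows that $\frac{n\theta_n}2b_{ii}$ is bounded and converges to $\nabla\xi(\mathbf v(i/n))$, uniformly away from the endpoints. Integrating the gradient of $h_n$ along $I+s(\mathbf v-I)$, $0\le s\le1$, proves (a) by dominated convergence. The same convergence gives the limit of the deterministic terms in (A3).

The limit measure has no atoms at the endpoints. So (A1) and (A9) show that $\sqrt{\theta_n}(K-T_1)z$ and $\sqrt{\theta_n}(GK-T_2)z$ vanish in mean square. Both $\sqrt{\theta_n}Kz$ and $\sqrt{\theta_n}GKz$ are bounded in mean square. By Cauchy–Schwarz, up to errors that vanish in mean,
$$\theta_n\langle z,bz\rangle\approx\theta_n\langle T_1z,T_2z\rangle=\theta_n\sum_B\langle\Pi_BK\Pi_Bz,G_{v_B}K\Pi_Bz\rangle\approx2\sum_Bq_B(v_B).$$
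The last step removes the leading $\Pi_B$, again by (A9). ∎

### A.3 Proof of Theorem 3.1

**Step 1: reduction to finitely many dates.** The benchmark has zero penalty. By Lemma A.1 and (A7), both infima may therefore be restricted to martingales with $E|X_1|^2\le C_*$, where $C_*$ depends only on a bound for $|U|$.

For dates $0=s_0<\dots<s_J=1$, let $X^\circ$ equal $X_{s_l}$ on $[s_l,s_{l+1})$ and $X_1$ at time $1$. Then
$$E\|X-X^\circ\|^2_{L^2(\lambda)}\le C_*\max_l\lambda\big((s_l,s_{l+1})\big).$$
The maximum can be made arbitrarily small. So these martingales are uniformly close in probability to bounded finite-dimensional sets, and their laws are tight in $L^2(\lambda)$.

Continuity of $U$ near compact sets now makes $E|U(X)-U(X^\circ)|$ uniformly small. A bounded continuous function on $\mathbb R^{dJ}$ is a locally uniform limit of Lipschitz functions with the same bound. It thus suffices to treat $U=\varphi(X_{s_1},\dots,X_{s_J})$ with $\varphi$ bounded and Lipschitz.

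**Step 2: upper bound.** Call a control **simple** if, on each interval $(t_j,t_{j+1}]$ of a finite grid, it is a finitely valued Borel function of $(X_{t_1},\dots,X_{t_j})$. Let $V^s$ be the infimum in (4) over simple controls.

Fix a simple control whose grid contains the dates $s_l$. Use the same rule to set the variances of conditionally normal shocks. This defines $M\in\mathcal M_n$. The joint density of $X^n$ at the grid dates converges pointwise to that of $X$, so the laws converge in total variation.

The rule generates finitely many profiles, say $N_0$, each extended by $I$ outside $(0,1]$. On the event $A_{\mathbf v}$ that it generates $\mathbf v$, we have $M=M^{\mathbf v}$. Moreover $E[M^{\mathbf v}1_{A_{\mathbf v}}\mid y^n]\le e^{\ell_{\mathbf v}}$. Convexity of $t\log t$ and the variance formula for $\ell_{\mathbf v}$ give
$$H_n(M)\le\log N_0+\sum_{\mathbf v}E[M^{\mathbf v}1_{A_{\mathbf v}}\ell_{\mathbf v}]\le\log N_0+\sum_{\mathbf v}E_M[1_{A_{\mathbf v}}]\,h_n(\mathbf v)+C\sqrt{a_n}.$$
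Multiply by $\theta_n$ and use Lemma A.3(a). This gives $\limsup V_n(U)\le V^s$.

**Step 3: smooth approximations of the value.** For a bounded Lipschitz $f$, let $S_hf(x)$ be the infimum of $E[f(x+X_h)+\int_0^h\xi(v_t)\,dt]$ over simple controls. It has the same bound and Lipschitz constant as $f$. By Brownian scaling,
$$S_hf(x)=\inf E\Big[f(x+\sqrt hX_1)+h\int_0^1\xi(v_t)\,dt\Big].$$
With (A7), this shows that $S_hf$ is Lipschitz in $h\ge h_0>0$. The constant depends on $f$ only through its bound and its Lipschitz constant.

Put $\varphi_J=\varphi$ and $x_0=0$, and define the bounded Lipschitz functions
$$\varphi_{l-1}(x_1,\dots,x_{l-1})=S_{s_l-s_{l-1}}\big[\varphi_l(x_1,\dots,x_{l-1},\cdot)\big](x_{l-1}).$$
Simple controls can be pasted. Use one nearly optimal continuation on each of finitely many small cells covering a large compact set, and use $v=I$ outside it. This gives $V^s\le\varphi_0$ and $S_{h+h'}f\le S_hS_{h'}f$.

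Fix $x_1,\dots,x_{l-1}$, and let $u(t,\cdot)=S_{s_l-t}[\varphi_l(x_1,\dots,x_{l-1},\cdot)]$ for $t\le s_l$. For every constant $v$ and $t+h\le s_l$,
$$u(t,x)\le E\,u(t+h,x+v^{1/2}Z_h)+h\xi(v).$$
Let $w_l(t,x)$ be the average of $u(t-s,x-y)$ against a smooth density supported on $r/2<s<r$, $|y|<r$. It has bounded derivatives of every order in $(t,x)$ for $t\le s_l$, uniformly in the fixed arguments. It inherits the last inequality. Letting $h\to0$ and writing $p=-\frac12\nabla^2w_l$, we obtain
$$\operatorname{tr}(pv)-\xi(v)\le\partial_tw_l\qquad\text{for all }v\succ0.\tag{A10}$$

Fix $\varepsilon>0$. The control $v=I$ gives $S_sf\le f+C\sqrt s$. So for small $r$ we have $w_l(s_l,x_l)\le\varphi_l+\varepsilon$. Lipschitz continuity in $h$ and $x$ gives $w_l(s_{l-1},x_{l-1})\ge\varphi_{l-1}-\varepsilon$. Along every path, therefore,
$$U\ge\varphi_0-2J\varepsilon+\sum_l\big[w_l(s_l,X_{s_l})-w_l(s_{l-1},X_{s_{l-1}})\big].\tag{A11}$$
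Itô's formula and (A10) give $V_\xi(U)\ge\varphi_0-2J\varepsilon$. Hence $V_\xi(U)=V^s=\varphi_0$.

**Step 4: choice of test variances.** Keep $\varepsilon$ fixed. Suppose a pair $(p,q)$ satisfies $\operatorname{tr}(pv)-\xi(v)\le q$ for all $v\succ0$. Then the function
$$v\mapsto\operatorname{tr}\big((p-\tfrac\varepsilon2I)v\big)-\xi(v)+\tfrac{\varepsilon}{2d}\log\det v$$
has an interior maximum. At the maximizer, $\nabla\xi(v)=p-\frac\varepsilon2I+\frac\varepsilon{2d}v^{-1}$. Consequently
$$p\prec\nabla\xi(v)+\varepsilon I,\qquad c(v)<q+\varepsilon.\tag{A12}$$

These conditions are open in $(p,q)$, and the pairs $(p,\partial_tw_l)$ in (A10) form a bounded set. By compactness, there is a finite set $\mathcal V$ that contains a $v$ satisfying (A12) for each such pair.

Choose $R$ with $v\preceq RI$ for all $v\in\mathcal V$, and put $\Gamma=\nabla\xi(RI)$. Then $p\preceq\Gamma+\varepsilon I$ everywhere. Choose $\eta>0$ so that $p$ changes by at most $\varepsilon$ in operator norm when $x$ moves by at most $\eta$.

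**Step 5: lower bound.** Let $M_n$ be within $1/n$ of the infimum, with $E_{M_n}|X_1^n|^2\le C_*$. Expectations in this step are under $M_n$, and $X=X^n$. Pass to a subsequence that realizes the lower limit and along which $\mu_n\to\mu$ weakly.

Cut $[0,1]$ into intervals of length at most $\delta\le1$, at points that are neither atoms of $\mu$ nor dates $s_l$. Let $\mathcal B$ consist of the intervals $B=(t,t']$ whose closure contains no $s_l$. The other intervals have total length at most $(J+1)\delta$.

For $B\in\mathcal B$, put $Y_B=X_{t'}-X_t$. Let $v_B$ be the first element of $\mathcal V$ satisfying (A12) at $(t,X_t)$. Define
$$\mathcal E_n=E\Big[X_1^\top\Gamma X_1-\sum_{B\in\mathcal B}\Big(|B|\,c(v_B)+Y_B^\top\big(\Gamma-\nabla\xi(v_B)\big)Y_B1_{\{|Y_B|\le\eta\}}\Big)\Big].$$
Constants below may depend on $\varepsilon$ but not on $\delta$.

*The payoff.* Expand each increment of $w_l$ in (A11).

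- On $B\in\mathcal B$, the time increment is at least $|B|(c(v_B)-\varepsilon)-C|B|(|B|+|Y_B|)$.
- The term linear in $Y_B$ has mean zero.
- The spatial remainder is at least $-Y_B^\top(\Gamma+\varepsilon I)Y_B$. When $|Y_B|\le\eta$, it is at least $-Y_B^\top(\nabla\xi(v_B)+2\varepsilon I)Y_B$.

Split the other intervals at the dates $s_l$. On them, use the bound involving $\Gamma$ and the boundedness of $\partial_tw_l$. Since $\sum_B|B|\,E|Y_B|\le C\sqrt\delta$, summing gives
$$E[U]\ge\varphi_0-\mathcal E_n-(2J+1+2C_*)\varepsilon-C\sqrt\delta.\tag{A13}$$

*The entropy.* Let $\mathcal P$ consist of the profiles that take a value in $\mathcal V\cup\{RI\}$ on each $B\in\mathcal B$, equal $RI$ on the rest of $(-\delta,1+\delta]$, and equal $I$ elsewhere. Its size does not depend on $n$.

Apply (A4) and Lemma A.3(b). On each $B\in\mathcal B$, keep the better of $RI$ and $v_B$ after seeing the path. By (A1) and (A6), the terms $q_B(RI)$, summed over all cells, have mean $E[X_1^\top\Gamma X_1]+o(1)$. We obtain
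$$\theta_nH_n(M_n)\ge E[X_1^\top\Gamma X_1]-c(RI)+\sum_{B\in\mathcal B}E\Big(|B|\big(c(RI)-c(v_B)\big)-|N_B|^2\Big)^+-C\delta-o(1),$$
where $|N_B|^2=q_B(RI)-q_B(v_B)$.

Since $b_{RI}\succeq b_{v_B}$, we may take
$$N_B=\sum_{i/n\in B}\Phi_ix_i,\qquad\Phi_i=\Big(\tfrac{n\theta_n}2(b_{RI}-b_{v_B})\Big)^{1/2}\iota_i.$$
By (A6), $\Phi_i^*\Phi_i=\nabla\xi_n(RI)-\nabla\xi_n(v_B)$.

Use the identity $(s-t)^+=s-\min(s,t)$. Then apply Lemma A.2 to each block separately, with $\Lambda=C\delta$ and $\beta=\delta^{1/4}$. The errors sum to at most $C\delta^{1/4}\sum_BE|Y_B|^2$. Hence
$$\theta_nH_n(M_n)\ge\mathcal E_n-C\delta^{1/4}-o(1).\tag{A14}$$

Add (A13) and (A14). Let $n\to\infty$, then $\delta\to0$, then $\varepsilon\to0$. This gives $\liminf V_n(U)\ge\varphi_0=V_\xi(U)$. ∎

### A.4 Proof of Theorem 3.2 and Corollary 3.3

Now $d=1$. Write $\xi^*(p)=\sup_{v>0}\{pv-\xi(v)\}$.

**Lemma A.4.** *Every admissible $\xi$ satisfies $\xi(v)=\sup_U\{V_\xi(U)-E[U(\sqrt vZ)]\}$.*

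*Proof.* The constant control shows that the supremum is at most $\xi(v)$. For the converse, take $U_L=-p\min(X_1^2,L)$. By convex duality, it suffices to show for each real $p$ that
$$\liminf_{L\to\infty}V_\xi(U_L)\ge-\xi^*(p).$$
For $p\ge0$ this follows from the Itô isometry.

Let $p<0$. Admissibility implies (A7), so nearly optimal controls satisfy $E[X_1^2]\le C$ uniformly in $L$. The function $\phi_A(x)=x^2-((|x|-A)^+)^2$ is convex, and
$$\min(x^2,L)\ge\phi_A(x)-2Ax^2/\sqrt L.$$
Let $\tau$ be the smaller of $1$ and the exit time of $X$ from $(-A,A)$. Then $E\phi_A(X_1)\ge E[X_\tau^2]=E\int_0^\tau v_t\,dt$. Doob's inequality gives $E[\tau]\ge1-C/A^2$. Since $-\xi^*(p)\ge0$,
$$V_\xi(U_L)\ge-\xi^*(p)(1-C/A^2)-CA/\sqrt L.$$
Let $L\to\infty$ and then $A\to\infty$. ∎

**(ii) is equivalent to (iii).** Loewner's theorem (Bhatia, 1997, Chapter V) states, after a change of variable, that $\phi$ is operator monotone on $(0,\infty)$ if and only if
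$$\phi(v)=\phi(1)+\int_{[0,1]}\frac{v-1}{1+k(v-1)}\,\rho(dk)$$
for a finite measure $\rho$. Apply it to $2\xi'$, which vanishes at $1$.

The Taylor coefficients of (6) at $1$ give the moments of $\rho$, so $\xi$ determines $\rho$. By Lemma A.4, $V_\xi$ determines $\xi$.

**(iii) implies (i).** Let $\theta_n=n^{-1/2}$, and let $\rho^{[n]}$ be the image of $\rho$ under $k\mapsto\max(k,n^{-1/8})$. For large $n$, the measure $n^{-1/2}k^{-2}\rho^{[n]}(dk)$ has mass below one. Complete it to a probability measure by adding an atom at $1/n$.

Let $k_n$ be even and nonincreasing in $|\omega|$, with this distribution under $\operatorname{av}$. It is the symbol of the data $y_i^n=z_i+u_i^n$ when the independent noise $u^n$ has spectral density $1/k_n-1$. We have $\rho_n\to\rho$ and $a_n\sim\rho([0,1])\sqrt n$. Since $k_n$ is monotone in $|\omega|$, Assumption 2.1 holds. Apply Theorem 3.1.

**(i) implies (iii).** This part does not use Section A.2. Let $\zeta_n(v)=\theta_nh_n(\mathbf v)$ for the profile equal to $v$ on $(0,1]$ and to $1$ elsewhere. Then
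$$\zeta_n=\int\xi^{(k)}\tilde\rho_n(dk),\qquad\tilde\rho_n=\theta_n\sum_kk^2\delta_k,$$
where the sum runs over the eigenvalues of $K_{[n]}$. The mass of $\tilde\rho_n$ is $m_n=\theta_n\|K_{[n]}\|_2^2$.

Since $V_n(U)\le E[U(\sqrt vX^n)]+\zeta_n(v)$, Lemma A.4 gives
$$\xi\le\liminf_n\zeta_n.\tag{A15}$$
In particular, $\liminf m_n>0$.

*Claim.* Suppose that, along a subsequence, $\theta_n\to0$, $\limsup V_n(U)\le V_\xi(U)$ for every payoff, and $\tilde\rho_n$ converges weakly to a nonzero finite measure $\rho$. Then $\int\xi^{(k)}\rho(dk)\le\xi$.

The claim completes the proof. Suppose $m_n\to\infty$ along a subsequence, and fix $A>0$. Replace $\theta_n$ by $A\theta_n/m_n$, which eventually lowers $V_n$ and makes the mass equal to $A$. The claim gives $\xi(v)\ge A\min_k\xi^{(k)}(v)$. Since $A$ is arbitrary, $\xi$ is infinite at every $v\neq1$, contrary to admissibility. Thus $m_n$ is bounded. Take a weak limit point $\rho$ of $\tilde\rho_n$, and combine the claim with (A15).

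*Proof of the claim.* Fix $v\ne1$. Let $\mathbf v$ be a continuous profile with values between $1$ and $v$, equal to $1$ outside a compact subinterval of $(0,1)$. Put $p_n(i)=\frac{n\theta_n}2b_{ii}$ for $1\le i\le n$. These numbers are bounded by (A5).

By stationarity, $p_n(i+j)$ is the value at date $i$ for the shifted profile $\mathbf v(\cdot+j/n)$. For small $|j|/n$, (A2) and (A5) therefore give
$$|p_n(i+j)-p_n(i)|\le C\sup_t|\mathbf v(t+j/n)-\mathbf v(t)|.$$
Along a further subsequence, $p_n(\lceil nt\rceil)$ converges uniformly to a continuous function $p$, and $\theta_nh_n(\mathbf v)\to\bar h$. Formula (A3) becomes
$$\theta_nE[\ell_{\mathbf v}\mid\mathcal F_n]=\tfrac{\theta_n}2\langle z,bz\rangle+e_n,\qquad e_n\to\bar h-\int_0^1p\,\mathbf v\,dt.$$

Fix $\beta\in(0,1]$. Choose a step function with values $\bar p_B$ on intervals $B$ that lies within $2\beta$ of $p$ and below $p_n$ for large $n$. When $v>1$, we have $b\succeq0$, and we can also require $\bar p_B\ge0$. Let $Y_B$ be the increment of the path on $B$, and set
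$$U=-\sum_B\bar p_B\min(Y_B^2,L^2).$$

If $v>1$, then (A4) with the single profile $\mathbf v$, together with (A1), gives $\theta_nH_n(M)\ge-E_M[U]+e_n$. Hence $V_n(U)\ge e_n$.

If $v<1$, then $b\preceq0$. Write $\frac{\theta_n}2\langle z,bz\rangle=-|N|^2$, where $N=\sum_i\Phi_ix_i$ and $\Phi_i=(-\frac{n\theta_n}2b)^{1/2}\iota_i$. Here $\Phi_i^*\Phi_i=|p_n(i)|\le|\bar p_B|$. Apply (A4) with the two profiles $\mathbf v$ and $1$ to get
$$\theta_nH_n(M)\ge e_n-E_M\min(|N|^2,C)-\theta_n\log2.$$
Now $U\ge0$, and the benchmark value of $U$ is bounded uniformly in $L$ and $\beta$. So nearly optimal $M$ have bounded $E_M[U]$ and, by Lemma A.1, bounded $E_M|X_1^n|^2$. Lemma A.2 with $\eta=L$ yields
$$V_n(U)\ge e_n-C\beta-\frac{C}{\beta L}-o(1).$$

In both cases, the deterministic control $\mathbf v$ gives
$$V_\xi(U)\le E\Big[U\Big(\int_0^\cdot\mathbf v^{1/2}dZ\Big)\Big]+\xi(v).$$
Let $n\to\infty$, then $L\to\infty$, then $\beta\to0$. The integrals of $p\,\mathbf v$ cancel, leaving $\bar h\le\xi(v)$.

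Finally, the gradient of $h_n$ is $\frac12b_{ii}$, so (A5) gives
$$|\theta_nh_n(\mathbf v)-\zeta_n(v)|\le C\int_0^1|\mathbf v-v|\,dt+o(1),$$
with $C$ independent of $\mathbf v$. Letting $\mathbf v$ approach $v$ on $(0,1)$ proves the claim. ∎

**Proof of Corollary 3.3.** The masses of $\rho_n$ are bounded away from zero and infinity. Along any subsequence on which $\rho_n$ converges weakly, Theorem 3.1 gives the stated limit. Distinct limit measures give distinct functionals $V_\xi$. ∎

### A.5 Proof of Theorem 3.4

From (2) and (3),
$$a_n=\frac{\Psi(1/n)}n,\qquad\xi_n''(v)=\frac\theta2\,\frac{\Psi(v/n)}{\Psi(1/n)}.$$
Also $\xi_n''(v)=\frac12\int(1+k(v-1))^{-2}\rho_n(dk)$. By compactness and uniqueness of the representing measure, $\rho_n$ converges if and only if $\xi_n''$ converges pointwise. By Corollary 3.3, this is equivalent to convergence of $V_n$.

The function $\Psi$ is nonincreasing, and $x^2\Psi(x)$ is nondecreasing. So convergence of $\Psi(vx)/\Psi(x)$ along $x=1/n$ is equivalent to convergence as $x\downarrow0$. The limit is then continuous, positive and multiplicative in $v$. Hence it equals $v^{\alpha-2}$ for some $\alpha$.

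Monotonicity of $x^2\Psi(x)$ gives $\alpha\ge0$. Since $a_{2n}/a_n\to2^{1-\alpha}$ and $a_n\to\infty$, we also have $\alpha\le1$. This proves (i).

For (ii), the case $\alpha=0$ is $f=0$. For $0<\alpha<1$, we have $g(\omega)\sim f_0(0)|\omega|^{1/\alpha}$ at zero, and $g(\omega)\ge c_1|\omega|^{1/\alpha}$ throughout for some $c_1>0$. The substitution $\omega=x^\alpha s$ and dominated convergence give
$$\Psi(x)\sim\frac{x^{\alpha-2}}{2\pi}\int_{\mathbb R}\big(1+f_0(0)|s|^{1/\alpha}\big)^{-2}ds.$$
The same substitution shows that $n\operatorname{av}|k_n-\tilde k_n|^2=o(a_n)$, where $\tilde k_n=(1+nf_0(0)|\omega|^{1/\alpha})^{-1}$. Since $\tilde k_n$ is monotone in $|\omega|$, Assumption 2.1 follows from (A8).

For $\alpha=1$, take $g(\omega)=|\omega|/\log^2(e\pi/|\omega|)$. The corresponding $f$ is integrable, and $k_n$ is monotone in $|\omega|$. The distribution function $Q(s)=\operatorname{av}1_{\{g\le s\}}$ is asymptotic to $\pi^{-1}s\log^2(1/s)$ at zero. Hence
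$$\Psi(x)=2\int_0^\infty\frac{Q(s)}{(x+s)^3}\,ds\sim\frac{\log^2(1/x)}{\pi x}.$$
So $a_n\to\infty$, and $\Psi$ has index $-1$. ∎

## Appendix B: Proof of Proposition 4.1

Put $s=\frac12\lambda^2\sigma^2$ and $q(W)=\mu+\gamma WF'-rF$. Equation (8) reads $q=\xi^*(-sF'')$.

By (6), $v\xi''(v)\ge\theta/(2v)$ for $v\ge1$, so $v\xi'(v)-\xi(v)\to\infty$. Thus $\xi^*$ maps $[0,\xi'(\infty))$ onto $[0,\infty)$, with slope at least one. Its inverse $\psi$ is Lipschitz. Extend it by $\psi(q)=q$ for $q<0$.

**Existence.** For $b\ge0$, solve the Lipschitz equation $F''=-\psi(q)/s$ backward from
$$F(b)=\frac{\mu-\gamma b}r,\qquad F'(b)=-1.$$
Then $q(b)=0$ and $q'(b)=r-\gamma<0$, so $q>0$ just below $b$.

Suppose $q>0$ on $(W,b)$ for some $W\ge0$. Then $F$ is concave there, so $F'(W)\ge-1$ and $F(W)\le F(b)+b-W$. These inequalities give
$$q(W)\ge(\gamma-r)(b-W)>0.$$
Hence $q>0$ and $F''<0$ on all of $[0,b)$. This also proves the assertion about the worst-case variance, which solves $\xi'(v)=-sF''$.

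The value $F(0)$ is continuous in $b$. It equals $\mu/r>L$ at $b=0$ and is at most $(\mu-(\gamma-r)b)/r$. Some $b=\overline W$ therefore gives $F(0)=L$.

**Comparison and uniqueness.** Let $\xi_1\le\xi_2$ on $[1,\infty)$, so that $\xi_1^*\ge\xi_2^*$ on $[0,\infty)$. Extend two concave solutions $F_1,F_2$ with slope $-1$. The extensions are $C^2$, and
$$rF_2\ge\mu+\gamma WF_2'-\xi_2^*(-sF_2'')\qquad\text{on }[0,\infty).$$

The difference $F_1-F_2$ vanishes at zero and is nonincreasing above $\overline W_1$. If it is positive somewhere, it has a positive maximum at a point of $(0,\overline W_1]$. At that point $F_1'=F_2'$ and $F_1''\le F_2''\le0$. Therefore
$$r(F_1-F_2)\le\xi_2^*(-sF_2'')-\xi_1^*(-sF_1'')\le0,$$
a contradiction. So $F_1\le F_2$.

For large $W$,
$$F_i(W)=\frac{\mu-(\gamma-r)\overline W_i}{r}-W,$$
which gives $\overline W_1\ge\overline W_2$. Taking $\xi_1=\xi_2$ proves uniqueness.

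The same argument covers the model without ambiguity, where $\xi^*(p)=p$. The stated bounds now follow from (7). The last assertion holds because $\xi_\alpha(v)$ is nondecreasing in $\alpha$ for $v\ge1$. ∎
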